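# One observable suffices: Kolmogorov–Sinai entropy and permutation entropy in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antoniouk, Keller and Maksymenko showed that the ordinal partitions of $r$ typical smooth observables on a manifold $M$ determine the Kolmogorov–Sinai entropy through a double limit, provided that $r>\dim M$ and the measure is absolutely continuous. We show that one typical observable suffices, for every Borel map and every invariant probability measure. For $C^{1+\beta}$ maps of compact manifolds we also remove the double limit: the permutation entropy of a typical scalar observable exists and equals the Kolmogorov–Sinai entropy. In particular, the two entropies agree for every invariant measure of every $C^{1+\beta}$ interval map. We construct a $C^1$ interval map for which they differ.

## 1. Introduction

A *system* is a measure-preserving map $T$ of a probability space $(\Omega,\mathcal F,\mu)$. Its Kolmogorov–Sinai entropy is $h_\mu(T)\in[0,\infty]$. We write $H(\mathcal A)$ for the entropy of a partition or discrete random variable, and put
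$$\mathcal A^n=\bigvee_{i=0}^{n-1}T^{-i}\mathcal A,\qquad h(T,\mathcal A)=\lim_n \tfrac1nH(\mathcal A^n).$$

An *observable* is a measurable function $\xi:\Omega\to\mathbb R$. Its *ordinal partition* $\mathcal P_n^\xi$ records the order of $\xi(x),\dots,\xi(T^{n-1}x)$, with ties broken by the time index. For $\Theta=(\xi_1,\dots,\xi_r)$ put $\mathcal P_n^\Theta=\bigvee_a\mathcal P_n^{\xi_a}$. We study the formulas
$$h_\mu(T)=\lim_{d\to\infty}h(T,\mathcal P_d^\Theta)\tag{1}$$
and
$$h_\mu(T)=\lim_{n\to\infty}\tfrac1nH(\mathcal P_n^\Theta).\tag{2}$$
The right side of (2) is the *permutation entropy* of Bandt and Pompe. The question of when (2) holds is the motivation given in [1] for studying (1).

### Previous results

**Formula (1).** Building on work of Keller and Sinn and on [11], Antoniouk, Keller and Maksymenko [1] proved two theorems.

- Formula (1) holds if $\Theta$ *separates*, meaning that $\sigma(\Theta\circ T^k:k\ge0)=\mathcal F$ modulo null sets, and either $T$ is ergodic or $\Omega$ embeds, with its Borel structure, in a compact metrizable space.
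- If $\mu$ is absolutely continuous on a manifold $M$ and $r>\dim M$, then (1) holds for a residual and prevalent set of $\Theta\in C^\infty(M,\mathbb R^r)$.

Keller, Maksymenko and Stolz [12] extended the first theorem to countably many observables. A single typical observable can be treated through Takens-type theorems [11, 12], but these require regularity of $T$. For example, the probabilistic Takens theorem of Barański, Gutman and Śpiewak [3] assumes that $T$ is injective and locally Lipschitz.

**Formula (2).** Bandt, Keller and Pompe [2] proved (2) for the identity observable of a piecewise monotone interval map. Gutjahr and Keller [7] extended this to aperiodic maps with a countable partition into monotonicity intervals of finite entropy. In [8] they prove the inequality "$\le$" in great generality and give sufficient conditions for the reverse inequality. The case of finite-valued observables is also understood [9, 12].

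Recently Maga and Szepessy [13] showed that (2) fails for generic continuous Lebesgue-preserving interval maps, and for certain discontinuous, countably piecewise monotone maps. I know of no earlier theorem giving (2) for general smooth systems in dimension at least two, or even for all $C^\infty$ interval maps.

### New results

Let $h(\Theta)$ be the entropy of the factor generated by $\Theta$. This is the supremum of $h(T,\mathcal A)$ over finite partitions measurable with respect to $\sigma(\Theta\circ T^k:k\ge0)$.

**Theorem A.** *Consider an arbitrary system.*

*(a) For every measurable $\Theta:\Omega\to\mathbb R^r$ we have $\lim_d h(T,\mathcal P_d^\Theta)=h(\Theta)$. Thus (1) holds if and only if $h(\Theta)=h_\mu(T)$.*

*(b) For every observable $\xi$ and every measurable $\Theta:\Omega\to\mathbb R^N$,*
$$h(\xi+v\cdot\Theta)=h(\xi,\Theta)$$
*for all $v\in\mathbb R^N$ outside a countable union of affine hyperplanes.*

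*(c) Let $T$ be any Borel map of a second countable smooth manifold $M$, and let $\mu$ be any invariant Borel probability measure. For every $r\ge1$, the set of $\Theta\in C^\infty(M,\mathbb R^r)$ satisfying (1) is residual in the weak and strong topologies, and prevalent in the weak topology.*

Part (a) is an elementary sharpening of the first theorem of [1]. Part (c) removes both the dimension hypothesis and absolute continuity from the second. It rests on (b), which does not need the scalar observable to separate.

For the next theorem fix $0<\beta\le1$. A map on a compact set $X\subset\mathbb R^N$ is called $C^{1+\beta}$ if it has a $C^{1+\beta}$ extension to a neighbourhood of $X$. This covers compact intervals. It also covers closed manifolds, after embedding them and composing with a tubular retraction.

**Theorem B.** *Let $X\subset\mathbb R^N$ be compact, let $T:X\to X$ and $\xi:X\to\mathbb R$ be $C^{1+\beta}$, and let $\mu$ be any invariant Borel probability measure. Put $\xi_v(x)=\xi(x)+v\cdot x$. Then*
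$$\lim_{n\to\infty}\tfrac1nH(\mathcal P_n^{\xi_v})=h_\mu(T)\qquad\text{for Lebesgue almost every }v\in\mathbb R^N.$$

No invertibility, ergodicity, aperiodicity or hyperbolicity is assumed, and the critical set is arbitrary. Taking $N=1$, $\xi=0$ and a suitable $v>0$ gives the following.

**Corollary.** *For every $C^{1+\beta}$ map of a compact interval and every invariant probability measure, (2) holds for the identity observable.*

The Hölder condition on the derivative cannot be dropped.

**Theorem C.** *There is a $C^1$ map $T:[0,1]\to[0,1]$ with an ergodic invariant probability measure $\mu$ such that*
$$h_\mu(T)=0,\qquad \limsup_n\tfrac1nH(\mathcal P_n^{\mathrm{id}})\ge\log2.$$
*Hence (2) fails for every observable in the $C^1$-open set $\{\xi:\xi'>0\}$.*

Theorem A is proved in Sections 2 and 3, and it supplies the lower bound in Theorem B. The upper bound has two steps. Section 4 describes an orbit of length $n$ to any precision $e^{-o(n)}$ at an entropy cost close to $nh_\mu(T)$. This does not determine the order, because orbit points may be far closer together than that. Section 5 shows that resolving these close returns costs only $o(n)$. Theorem C is proved in Section 6.

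## 2. Proof of Theorem A(a)

A *box partition* for $\Theta:\Omega\to\mathbb R^r$ is a partition $\Theta^{-1}Q$, where $Q$ is a product of finite partitions of $\mathbb R$ into intervals. Recall that
$$h(T,\mathcal B)\le h(T,\mathcal A)+H(\mathcal B\mid\mathcal A),\qquad h(T,\mathcal A^m)=h(T,\mathcal A).\tag{3}$$
By (3) and martingale convergence, $h(\Theta)$ is the supremum of $h(T,\mathcal A)$ over box partitions. The interval endpoints may be restricted to any dense subset of $\mathbb R$.

Let $\mathcal A$ be a box partition with at most $k$ intervals in each coordinate. Suppose we know the order of $n$ real numbers and how many of them lie in each interval. Then we know which interval contains each number. (For finite alphabets, compare [9].) Therefore
$$H(\mathcal A^n\mid\mathcal P_n^\Theta)\le rk\log(n+1).\tag{4}$$
Dividing by $n$ and taking the supremum over $\mathcal A$ gives the following form of the known lower bound [8]:
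$$h(\Theta)\le\liminf_n\tfrac1nH(\mathcal P_n^\Theta).\tag{5}$$

Applying (4) to $m$ consecutive blocks of length $d$ gives
$$H(\mathcal A^{md})\le H\big((\mathcal P_d^\Theta)^{md}\big)+mrk\log(d+1).$$
Hence $h(T,\mathcal A)\le h(T,\mathcal P_d^\Theta)+rk\log(d+1)/d$, and so $h(\Theta)\le\liminf_d h(T,\mathcal P_d^\Theta)$. By definition $h(T,\mathcal P_d^\Theta)\le h(\Theta)$ for every $d$. This proves (a). ∎

## 3. Proof of Theorem A(b) and (c)

Part (i) of the following lemma is classical.

**Lemma 1.** *Let $\Theta_k,\Theta:\Omega\to\mathbb R^r$ be measurable, with $\Theta_k\to\Theta$ pointwise.*

*(i) $h(\Theta)\le\liminf_k h(\Theta_k)$.*

*(ii) If $h(\Theta_k)\le c<\infty$ for all $k$, then $\limsup_k h(\Theta,\Theta_k)\le c$.*

*Proof.* Let $\mathcal A=\Theta^{-1}Q$ be a box partition whose endpoints are not atoms of the coordinate distributions of $\Theta$. Put $\mathcal A_k=\Theta_k^{-1}Q$. The probability that $\Theta$ and $\Theta_k$ lie in different cells of $Q$ tends to zero, so $H(\mathcal A\mid\mathcal A_k)\to0$. Now (3) gives (i).

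In (ii), part (i) shows that $h(\Theta)<\infty$. Given $\varepsilon>0$, choose $\mathcal A$ as above with $h(T,\mathcal A)>h(\Theta)-\varepsilon$. Let $\mathcal B$ and $\mathcal C$ be any box partitions for $\Theta$ and $\Theta_k$ respectively. Submodularity of Shannon entropy passes to entropy rates, so
$$\begin{aligned}h(T,\mathcal B\vee\mathcal C)&\le h(T,\mathcal A\vee\mathcal B)-h(T,\mathcal A)+h(T,\mathcal A\vee\mathcal C)\\&\le\varepsilon+h(T,\mathcal A_k\vee\mathcal C)+H(\mathcal A\mid\mathcal A_k)\\&\le\varepsilon+c+H(\mathcal A\mid\mathcal A_k).\end{aligned}$$
Take the supremum over $\mathcal B$ and $\mathcal C$, then let $k\to\infty$ and $\varepsilon\to0$. ∎

For a finite-dimensional vector space $V$ of observables, let $h(V)$ be the value of $h$ on any spanning tuple.

**Proposition 2.** *If $c<h(V)$, then $\{f\in V:h(f)\le c\}$ is contained in a finite union of proper linear subspaces of $V$.*

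*Proof.* For a subspace $W\subset V$ put
$$E(W,c)=\{f\in V:h(W+\mathbb Rf)\le c\}.$$
This set is invariant under nonzero scalings and under translation by $W$. We show, by induction on the codimension of $W$, that for every $c<h(V)$ it is covered by finitely many proper subspaces. The case $W=0$ is the proposition.

If $W=V$, the set is empty. Otherwise fix $c<c'<h(V)$. Let $K$ be the intersection of $E(W,c)$ with the unit sphere of a linear complement of $W$. By Lemma 1(i), $K$ is compact.

Each $f\in K$ has a neighbourhood in $K$ that is contained in $E(W+\mathbb Rf,c')$. If not, there would be $f_k\in K$ with $f_k\to f$ and $h(W+\mathbb Rf+\mathbb Rf_k)>c'$. This contradicts Lemma 1(ii), applied to the tuples formed by a basis of $W$ and $f_k$.

By compactness and the invariance noted above, there are $f_1,\dots,f_m\in K$ with
$$E(W,c)\subset W\cup\bigcup_{a=1}^mE(W+\mathbb Rf_a,c').$$
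The induction hypothesis applies to each $W+\mathbb Rf_a$. ∎

*Proof of (b).* Let $V$ be spanned by $\xi$ and the coordinates of $\Theta$. Apply Proposition 2 to all rational $c<h(V)$. It follows that $h(f)=h(V)$ outside countably many proper subspaces of $V$. The image of the affine map $v\mapsto\xi+v\cdot\Theta$ spans $V$. So the preimage of each proper subspace is empty or a proper affine subspace of $\mathbb R^N$. ∎

*Proof of (c).* Let $\iota:M\to\mathbb R^N$ be a smooth embedding, so that $h(\iota)=h_\mu(T)$. By (a), the set in question is the intersection of the sets
$$U_c=\{\Theta:h(\Theta)>c\},\qquad c\in\mathbb Q,\ c<h_\mu(T).$$
By Lemma 1(i), each $U_c$ is open in the weak topology, which is metrizable. Hence it is also open in the strong topology.

By Lemma 1(i) again, there is a smooth compactly supported function $\chi$ with $h(\chi\iota)>c$. Given $\Theta$, add $v\cdot\chi\iota$ to its first coordinate. By (b), the result lies in $U_c$ for almost every $v$. It tends to $\Theta$ in the strong topology as $v\to0$. Thus $U_c$ is dense in both topologies, which proves residuality.

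Finally, for every $\Theta$, adding $v\cdot\iota$ to the first coordinate gives full entropy for almost every $v$. These perturbations therefore form a probe for the Borel set $\bigcap_c U_c$, which proves prevalence in the sense of [10]. ∎

**Remarks.** The exceptional set in (b) can contain any prescribed countable family of hyperplanes $a_j^\perp$. Take $\xi=0$, and let $\Theta$ be the zeroth coordinate of a finite-entropy Bernoulli shift giving positive mass to each of $0,a_1,a_2,\dots$. If $v\perp a_j$, then $v\cdot\Theta$ merges two letters and loses entropy.

Also, (b) cannot be deduced from separation. For an i.i.d. sequence of standard Gaussian vectors in $\mathbb R^2$, the zeroth coordinate $\Theta$ separates, but no $v\cdot\Theta$ does.

## 4. Describing orbits to subexponential precision

In Sections 4 and 5 we work in the setting of Theorem B and write $x_i=T^ix$. Using a cutoff, extend $T$ and $\xi$ to $\mathbb R^N$. Fix $L\ge2$ bounding the supremum norms and the $\beta$-Hölder constants of $DT$ and $\nabla\xi$. By the chain rule and telescoping,
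$$\|DT^m(x)-DT^m(y)\|\le L^m\sum_{i<m}L^{i\beta}|x-y|^\beta\le L^{2m}|x-y|^\beta.\tag{6}$$
For $\varepsilon\le1$, a grid partitions $X$ into $O(\varepsilon^{-N})$ sets of diameter at most $\varepsilon$.

**Proposition 3.** *Let $0<\delta_n\le1$ with $\log(1/\delta_n)=o(n)$, and let $0<\eta<1/2$. There are countable partitions $\mathcal C_n$ of $X$ such that $\max_{0\le i\le n}|x_i-y_i|\le\delta_n$ whenever $x,y$ lie in the same atom, and*
$$\limsup_n\tfrac1nH(\mathcal C_n)\le h_\mu(T)+5N\eta\log(eL).$$

For diffeomorphisms, a pointwise counterpart is the neutralized local entropy theorem of Ben Ovadia and Rodriguez Hertz [4]. We give a direct proof that allows noninvertible maps. The partition in Step 3 is a device of Mañé [14].

*Proof.* **Step 1: a regular set.** We use the multiplicative ergodic theorem in the form of [16, Theorem 1.6], which needs neither ergodicity nor invertibility. For almost every $x$, the matrices
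$$\Lambda_{m,x}=\big(DT^m(x)^*DT^m(x)\big)^{1/2m}$$
converge to a matrix $\Lambda_x$. If $F_x$ is the sum of the eigenspaces of $\Lambda_x$ with eigenvalue at most $1$, then $\limsup_m\frac1m\log|DT^m(x)u|\le0$ for all $u\in F_x$.

For a unit vector $u\perp F_x$, Jensen's inequality gives $|DT^m(x)u|\ge\langle\Lambda_{m,x}u,u\rangle^m$. So these vectors grow exponentially, uniformly in $u$.

We can therefore choose $\kappa\in(0,\eta)$, then $m_0$ with $e^{\kappa m_0/2}\ge2$, and a Borel set $G$ with $\mu(G)>1-\eta$, such that for $x\in G$ and $m\ge m_0$,
$$\begin{aligned}|DT^m(x)u|&\le e^{\kappa m/2}|u|&&(u\in F_x),\\ |DT^m(x)u|&\ge e^{2\kappa m}|u|&&(u\perp F_x).\end{aligned}\tag{7}$$
Fix an integer $K\ge2$ with $e^{\kappa K}\ge4L^2$.

**Step 2: growth persists.** Let $x\in G$, $p\ge m_0$ and $0<|y-x|\le L^{-2Kp/\beta}$. We claim that
$$|y_p-x_p|\ge e^{\kappa p}|y-x|\quad\Longrightarrow\quad|y_{Kp}-x_{Kp}|>e^{\kappa Kp}L^p|y-x|.\tag{8}$$
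Put $u=y-x$, and let $u^+$ be its component orthogonal to $F_x$. By (6),
$$|y_m-x_m-DT^m(x)u|\le L^{2m}|u|^{1+\beta}\le|u|\qquad(m\le Kp).$$
The hypothesis of (8) and the first line of (7) give
$$e^{\kappa p}|u|\le L^p|u^+|+e^{\kappa p/2}|u|+|u|.$$
Since $e^{\kappa p/2}\ge2$, this implies $|u^+|\ge L^{-p}|u|$. For $m=Kp$ we have $e^{\kappa m}\ge4L^{2p}$, so (7) gives
$$|y_m-x_m|\ge\big(e^{2\kappa m}L^{-p}-e^{\kappa m/2}-1\big)|u|\ge2e^{\kappa m}L^p|u|.$$
This proves (8).

**Step 3: a partition of finite entropy.** Let $q(x)$ be the first return time to $G$. Kac's lemma gives $\int_Gq\,d\mu\le1$. For each $k\ge1$, cut $\{x\in G:q(x)=k\}$ into $e^{O(k)}$ pieces of diameter at most $L^{-2K(m_0+k)/\beta}$. Let the rest of $X$ be one more atom. The resulting partition $\mathcal M$ has finite entropy, because $q$ is integrable on $G$. Consequently $h(T,\mathcal M)\le h_\mu(T)$.

Let $Y_n$ be the set of $x\in G$ such that $K(m_0+q(x_i))\le\eta n$ for all $i\le n$ with $x_i\in G$. By integrability of $q$,
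$$\mu(G\setminus Y_n)\le(n+1)\,\mu\{x\in G:q(x)>\eta n/K-m_0\}\longrightarrow0.$$
Hence $\mu(Y_n)>1-\eta$ for large $n$.

**Step 4: a maximum principle.** Let $x\in Y_n$, and let $y\ne x$ lie in the same atom of $\mathcal M^{n+1}$. Put
$$b_i=e^{-\kappa i}|y_i-x_i|,\qquad n'=\lfloor(1-\eta)n\rfloor.$$
Let $j$ maximize $b_i$ over $0\le i\le n$. We claim that $j<m_0$ or $j>n'$.

Suppose not. Let $g$ be the last time at most $j-m_0$ with $x_g\in G$. It exists because $x\in G$. Put $p=j-g$, so that $m_0\le p<m_0+q(x_g)$. The definition of $Y_n$ gives $g+Kp\le n$. The definition of $\mathcal M$ gives $|y_g-x_g|\le L^{-2Kp/\beta}$. Also $y_g\neq x_g$, since $b_j\ge b_0>0$.

As $b_j\ge b_g$, we can apply (8) to $x_g$ and $y_g$. It yields $b_{g+Kp}>L^pb_g\ge b_j$, a contradiction.

The claim and the Lipschitz bound on $T$ show that, for large $n$,
$$\max_{i\le n}|y_i-x_i|\le e^{\kappa n}|y_j-x_j|\le(eL)^{2\eta n}\max\big(|y-x|,|y_{n'}-x_{n'}|\big).\tag{9}$$

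**Step 5: the partitions.** Let $\mathcal D$ and $\mathcal D'$ be grid partitions of diameter at most $\delta_n(eL)^{-2\eta n}$ and $\delta_nL^{-n}$ respectively. For large $n$, let $\mathcal C_n$ be
$$\mathcal M^{n+1}\vee\mathcal D\vee T^{-n'}\mathcal D\ \text{ on }Y_n,\qquad\mathcal D'\ \text{ on }X\setminus Y_n.$$
For the finitely many other $n$, use $\mathcal D'$. The required precision follows from (9) and the Lipschitz bound. Finally,
$$\begin{aligned}H(\mathcal C_n)&\le\log2+H(\mathcal M^{n+1})+2\log|\mathcal D|+\eta\log|\mathcal D'|\\&\le n\,h(T,\mathcal M)+5N\eta n\log(eL)+o(n).\qquad∎\end{aligned}$$

## 5. Sorting an orbit, and the proof of Theorem B

Define
$$B_n(\xi)=\big\{x\in X:|\xi(x_i)-\xi(x_j)|<e^{-\sqrt n}\,|x_i-x_j|\text{ for some }0\le i<j<n\big\}.$$

**Proposition 4.** *If $\mu(B_n(\xi))=o(1/\log n)$, then $\limsup_n\frac1nH(\mathcal P_n^\xi)\le h_\mu(T)$.*

We use the sign-pattern bound of Warren and Pollack–Roy [15, Theorem 6.2.1] in the following form.

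> **(S)** If $m\ge D\ge2$, then $m$ real polynomials of degree at most two in $D$ variables realize at most $(100m)^D$ sign vectors in $\{-,0,+\}^m$.

We will express the comparisons along an orbit as signs of linear forms in a number of variables that is $O(n^{3/4})$ on average.

*Proof.* Let $n$ be large. Put
$$k=\lceil n^{1/4}\rceil,\qquad\ell=k^2,\qquad R=n^{3/4},\qquad I=\{\ell,\dots,\ell+n-1\},$$
and define $\delta$ by
$$4nL^{\ell+1}e^R\delta^\beta=e^{-\sqrt n}.$$
Then $\log(1/\delta)=O(n^{3/4})$. Fix $\eta$, and take $\mathcal C_n$ from Proposition 3 with $\delta_n=\delta L^{-\ell}$. Points in the same atom of $\mathcal C_n$ stay within $\delta$ of each other up to time $n+\ell$.

By invariance, it suffices to bound the entropy of the order of $(\xi(x_i))_{i\in I}$.

**Step 1: a sparse set of times.** Let $S$ be the set of integers $0\le s<n+\ell$ such that $k$ divides $s$ or $(s\bmod\ell)<k$. Then $|S|=O(n^{3/4})$.

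For each pair $\{i,j\}\subset I$ we can fix $t=t_{ij}\in\{0,\dots,\ell-1\}$ with $i-t\in S$ and $j-t\in S$. Indeed, the $k$ values of $t$ with $((i-t)\bmod\ell)<k$ cover all residues modulo $k$, so for one of them $k$ divides $j-t$. Such *difference covers* are used in suffix sorting [6].

Choose $\tau=\tau_n>0$ so small that
$$Z=\{x:0<|x_i-x_j|<\tau\text{ for some }i,j\in I\}$$
has measure at most $1/n$. Put $\rho_{ij}=\max(|x_i-x_j|,\tau)$, so that $\rho_{i+1,j+1}\le L\rho_{ij}$. For $\{i,j\}\subset I$ and $t=t_{ij}$, put $w_{ij}=L^\ell\rho_{i-t,j-t}$. Then
$$\rho_{ij}\le w_{ij}\le L^{2\ell}\rho_{i-\ell,j-\ell}.\tag{10}$$

**Step 2: a spanning tree of small entropy.** Run Kruskal's algorithm on the complete graph on $I$, with edge weights $|x_{i-t_{ij}}-x_{j-t_{ij}}|$ and a fixed rule for ties. Call the resulting tree $\Gamma_0(x)$. Since $\log w_{ij}$ is a nondecreasing function of the edge weight, $\Gamma_0$ minimizes $\sum\log w_{ij}$ among spanning trees.

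The tree depends only on comparisons of squared edge weights. These are the signs of at most $n^4$ quadratic polynomials in the $N|S|$ coordinates of $(x_s)_{s\in S}$. By (S),
$$H(\Gamma_0)=O(n^{3/4}\log n).\tag{11}$$

Give each edge $ab$ of $\Gamma_0$ the label $c_{ab}=w_{ab}$. Repeat the following exchange for as long as possible, always making the first available choice in a fixed order.

> If the tree path joining some $i,j\in I$ contains an edge $ab$ with $c_{ab}>e^R\rho_{ij}$, delete $ab$ and insert $ij$ with the label $c_{ij}=\rho_{ij}$.

The case $ab=ij$ is allowed, and the edge then counts as inserted. Each exchange produces a spanning tree and lowers $\sum\log c_{ab}$ by more than $R$.

To count the exchanges, let $W(x)$ be the minimum of $\sum\log\rho_{ij}$ over spanning trees on $\{0,\dots,n-1\}$. This is a bounded Borel function, because $\tau>0$. By (10) and the minimality of $\Gamma_0$, the sum $\sum\log c_{ab}$ is initially at most $W(x)+2n\ell\log L$. It is always at least $W(T^\ell x)$, since $c_{ab}\ge\rho_{ab}$. So the number $J(x)$ of exchanges satisfies
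$$R\,J(x)\le W(x)-W(T^\ell x)+2n\ell\log L.$$
Integrating and using the invariance of $\mu$, we obtain
$$\int J\,d\mu\le\frac{2n\ell\log L}{R}=O(n^{3/4}).\tag{12}$$
This bound does not depend on $\tau$.

Let $\mathcal E(x)$ be the list of exchanges. It is a word of length $J$ in at most $n^4$ letters. Comparison with the distribution $(2^{-j-1})_{j\ge0}$ gives $H(J)\le(1+\int J\,d\mu)\log2$. Hence
$$H(\mathcal E)\le H(J)+4\log n\int J\,d\mu=O(n^{3/4}\log n).\tag{13}$$
The pair $(\Gamma_0,\mathcal E)$ determines the final tree $\Gamma$ and which of its edges were inserted. Because the process has stopped,
$$c_{ab}\le e^R\rho_{ij}\quad\text{for every edge $ab$ on the $\Gamma$-path from $i$ to $j$.}\tag{14}$$

**Step 3: linear forms.** For $p,p'\in\mathbb R^N$ put
$$A_t(p,p')=\int_0^1DT^t\big(p'+s(p-p')\big)\,ds,\qquad g(p,p')=\int_0^1\nabla\xi\big(p'+s(p-p')\big)\,ds.$$
Then $|g|\le L$, and
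$$T^tp-T^tp'=A_t(p,p')(p-p'),\qquad\xi(p)-\xi(p')=g(p,p')\cdot(p-p').$$
If $p$ and $p'$ each move by at most $\delta$, then $g$ changes by at most $L\delta^\beta$. By (6), $A_t$ changes by at most $L^{2t}\delta^\beta$.

Fix an atom of the partition generated by $(\mathcal C_n,\Gamma_0,\mathcal E)$, and a point $z$ in it. Let $S'$ consist of $S$ and the endpoints of the inserted edges, so that $|S'|\le|S|+2J$. For each oriented edge $ab$ of $\Gamma$, define a linear function of $y\in(\mathbb R^N)^{S'}$ by
$$U_{ab}(y)=\begin{cases}y_a-y_b&\text{if $ab$ was inserted},\\ A_t(z_{a-t},z_{b-t})\,(y_{a-t}-y_{b-t})&\text{otherwise, where }t=t_{ab}.\end{cases}$$
For $i<j$ in $I$, define the linear form
$$\varphi_{ij}(y)=g(z_i,z_j)\cdot\sum_{ab}U_{ab}(y),$$
where the sum runs along the $\Gamma$-path from $i$ to $j$. These forms depend only on the atom and the chosen point $z$.

Now let $x$ lie in the atom, and take $y=(x_s)_{s\in S'}$. For an inserted edge, $U_{ab}(y)=x_a-x_b$. For any other edge,
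$$|U_{ab}(y)-(x_a-x_b)|\le L^{2\ell}\delta^\beta\rho_{a-t,b-t}=L^\ell\delta^\beta c_{ab}.$$
The vectors $x_a-x_b$ along the path add up to $x_i-x_j$. By (14) and the choice of $\delta$,
$$\big|\varphi_{ij}(y)-(\xi(x_i)-\xi(x_j))\big|\le\big(nL^{\ell+1}e^R+L\big)\delta^\beta\rho_{ij}\le\tfrac12e^{-\sqrt n}\rho_{ij}.\tag{15}$$

Let $\Sigma(x)$ be the vector of signs of the numbers $\varphi_{ij}(y)$. Applying (S) on each atom and then (12), we get
$$H(\Sigma\mid\mathcal C_n,\Gamma_0,\mathcal E)\le N\Big(|S|+2\int J\,d\mu\Big)\log(100n^4)=O(n^{3/4}\log n).\tag{16}$$

**Step 4: recovering the order.** Suppose $x\notin Z\cup T^{-\ell}B_n(\xi)$. If $i<j$ lie in $I$ and $x_i\ne x_j$, then $\rho_{ij}=|x_i-x_j|$ and $|\xi(x_i)-\xi(x_j)|\ge e^{-\sqrt n}\rho_{ij}$. By (15), $\Sigma(x)$ gives the sign of $\xi(x_i)-\xi(x_j)$.

Because $(x_i)_{i\in I}$ is an orbit segment, the set of pairs with $x_i=x_j$ is determined by the first repetition, if there is one. This leaves at most $n^2$ possibilities.

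On $Z\cup T^{-\ell}B_n(\xi)$ we use the trivial bound of $n!$ orders. Together with (11), (13) and (16), this gives
$$\begin{aligned}H(\mathcal P_n^\xi)&\le H(\mathcal C_n)+O(n^{3/4}\log n)+\log(2n^2)+\big(\tfrac1n+\mu(B_n(\xi))\big)\log n!\\&=H(\mathcal C_n)+o(n).\end{aligned}$$
Apply the entropy bound of Proposition 3 and let $\eta\to0$. ∎

*Proof of Theorem B.* Apply Theorem A(b) with $\Theta$ the inclusion of $X$ in $\mathbb R^N$. It gives $h(\xi_v)=h_\mu(T)$ for almost every $v$. The lower bound then follows from (5).

For the upper bound we use a standard transversality estimate. Fix $x,i,j$. The set of $v$ with
$$|\xi_v(x_i)-\xi_v(x_j)|<e^{-\sqrt n}|x_i-x_j|$$
is empty if $x_i=x_j$, and is otherwise a slab of width $2e^{-\sqrt n}$. By Fubini's theorem, for every ball $Q\subset\mathbb R^N$,
$$\int_Q\mu(B_n(\xi_v))\,dv\le C_Q\,n^2e^{-\sqrt n}.$$
Hence $\sum_nn\,\mu(B_n(\xi_v))<\infty$ for almost every $v$. For each such $v$, Proposition 4 applies to $\xi_v$. ∎

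## 6. Proof of Theorem C

We insert small horseshoes along longer and longer periodic orbits, which converge to an odometer. Limits of periodic orbits are used in a similar spirit in [5].

We construct smooth maps $T_j:[0,1]\to(0,1)$ and points $a_j$ of least period $p_j$, with orbits $O_j$. The map $T_j$ will be affine with positive slope near each point of $O_j$. Put
$$s_j=T_j'(a_j),\qquad\lambda_j=(T_j^{p_j})'(a_j),\qquad\chi_j=\frac{\log_2\lambda_j}{p_j}.$$
We will maintain
$$p_j\ge2^j,\qquad\chi_j\ge6+2^{2-j}.\tag{17}$$
Start with a map $T_0$ with values in $[1/4,3/4]$ that fixes $a_0=1/2$ and has slope $2^{10}$ near that point.

Put $\theta_0=1$. For $j\ge1$, let $\gamma_j$ be the least distance between distinct points of $O_j$, and put $\theta_j=\min(\theta_{j-1},\gamma_j)/10$.

**Inserting a horseshoe.** Given stage $j$, drop the index from $a,p,s,\lambda$. Put $M=\lfloor\lambda/4\rfloor$, so that $M\ge\lambda/8\ge2^{3p}$. Let
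$$U_b=\Big[\frac bM,\frac{b+1/2}M\Big]\qquad(0\le b<M).$$
Choose a smooth function $\psi:\mathbb R\to\mathbb R$ with $|\psi'|\le3$ and
$$\psi(u)=u\quad(|u|\ge2),\qquad\psi(u)=\frac{2M}\lambda\Big(u-\frac bM\Big)\quad(u\in U_b).$$
This is possible because the prescribed slopes, and the slopes of the chords across the gaps, all have absolute value at most $2$. Define
$$T_{j+1}(a+\varepsilon u)=T_j(a)+s\varepsilon\psi(u)\qquad(|u|\le2),$$
and put $T_{j+1}=T_j$ elsewhere.

For sufficiently small $\varepsilon>0$, the map $T_{j+1}$ is smooth and
$$\|T_{j+1}-T_j\|_\infty\le2^{-j-4},\qquad\|T_{j+1}'-T_j'\|_\infty\le4s.\tag{18}$$
Shrinking $\varepsilon$ further, we arrange two more properties for all $u\in[0,1]$ and $0\le i<p$. First, the point $T_{j+1}^i(a+\varepsilon u)$ lies within $\theta_j$ of $T_j^ia$. Second, if $i\geq1$, it lies outside the modified interval and in an interval about $T_j^ia$ on which $T_j$ is affine. Consequently
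$$T_{j+1}^p(a+\varepsilon u)=a+\varepsilon\lambda\psi(u)\qquad(0\le u\le1).$$

The map $\lambda\psi$ sends each $U_b$ affinely onto $[0,1]$ with slope $2M$. So every periodic sequence on $M$ symbols is the itinerary of a periodic point with the same least period.

**The new orbit.** Choose a de Bruijn sequence of large order $m$. This is a sequence of period $M^m$ in which every word of length $m$ occurs exactly once per period. Let $a_{j+1}\in a+\varepsilon[0,1]$ be the corresponding periodic point. Then $p_{j+1}=pM^m$, and
$$|T_{j+1}^ia_{j+1}-T_j^ia_j|\le\theta_j\qquad(i\ge0).\tag{19}$$

The rescaled orbit avoids the endpoints of the intervals $U_b$, since $\lambda\psi$ maps these either to the fixed point $0$ or to $1\notin\bigcup_bU_b$. Thus $T_{j+1}$ is affine with positive slope near each point of $O_{j+1}$. Moreover,
$$s_{j+1}=\frac{2M}{\lambda}\,s\le\frac s2,\qquad\chi_{j+1}=\frac{\log_2(2M)}p\ge\chi_j-\frac2p.$$
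So (17) persists.

Put $n=n_{j+1}=pm\le p_{j+1}$, and let $\nu_{j+1}$ be the uniform measure on $O_{j+1}$. Let $\mathcal A$ consist of the intervals $a+\varepsilon U_b$ and the $M+1$ complementary intervals. For a point of $O_{j+1}$, the $\mathcal A$-itinerary of length $n$ reveals the phase modulo $p$ and $m$ consecutive symbols of the de Bruijn sequence. It therefore identifies the point. Applying (4) to the system $(T_{j+1},\nu_{j+1})$ gives
$$H_{\nu_{j+1}}(\mathcal P_n^{\mathrm{id}})\ge m\log M-(2M+1)\log(n+1).$$
Since $m\log M\ge3n\log2$, we can choose $m$ so large that
$$H_{\nu_{j+1}}(\mathcal P^{\mathrm{id}}_{n_{j+1}})\ge n_{j+1}\log2.\tag{20}$$
This completes the induction. Note that $n_{j+1}\ge p_j\to\infty$.

**The limit.** By (18) and $s_{j+1}\le s_j/2$, the maps $T_j$ converge in $C^1$ to a map $T:[0,1]\to[0,1]$.

Let $Y=\varprojlim\mathbb Z/p_j\mathbb Z$, and define $\pi_j(z)=T_j^{z_j}a_j$ for $z=(z_j)\in Y$. By (19), the maps $\pi_j$ converge uniformly to a continuous map $\pi$, with
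$$\|\pi-\pi_j\|_\infty\le\sum_{i\ge j}\theta_i\le\gamma_j/9\qquad(j\ge1).\tag{21}$$
Passing to the limit in $T_j(\pi_j(z))=\pi_j(z+1)$ gives $T(\pi(z))=\pi(z+1)$. Let $\mu$ be the image of Haar measure under $\pi$. Then $(T,\mu)$ is a factor of an odometer, so it is ergodic and has zero entropy.

Since $n_j\le p_j$, the points $\pi_j(z),\dots,\pi_j(z+n_j-1)$ are distinct points of $O_j$. By (21), they are in the same order as $\pi(z),\dots,\pi(z+n_j-1)$. Thus ordinal patterns of length $n_j$ have the same distribution under $(T,\mu)$ as under $(T_j,\nu_j)$. By (20),
$$H_\mu(\mathcal P^{\mathrm{id}}_{n_j})\ge n_j\log2\qquad(j\ge1).$$
Finally, every strictly increasing observable has the same ordinal partitions as the identity. ∎
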